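\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\langle X\rangle}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[A sharp inequality for indecomposable traces]{A sharp inequality for indecomposable traces\\ and the Nagata--Higman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
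We prove the following in characteristic $0$ for $n\ge2$. If a word of length $N$ contains some letter $m$ times and $N+m>n^2$, then its trace on $n\times n$ matrices is a polynomial in traces of shorter words. The inequality is sharp for every $n$. Consequently, the invariants of two $n\times n$ matrices are generated in degree $\le 2n^2/3$, and two-generated algebras satisfying $x^n=0$ are nilpotent of index $\le\lceil 2n^2/3\rceil$. For even $n$ we also construct indecomposable invariants of Kuzmin's degree $n(n+1)/2$ that alternate in $n^2/2$ variables.
\end{abstract}

\maketitle

\section{Introduction}

A Nullstellensatz turns vanishing into an algebraic certificate. For traces of free polynomials on matrices of all sizes, Klep and \v Spenko \cite{KS} showed that the certificate is linear. Their proof works with matrices so large that no trace identities interfere, and they show by example that the theorem fails for a fixed size $n$. In fixed size the first question is when the trace of a word lies in the ideal generated by the traces of shorter words.

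By the work of Razmyslov \cite{Raz} and Procesi \cite{Pro}, this question is a quantitative form of the theorem of Dubnov--Ivanov \cite{DI}, Nagata \cite{Nag} and Higman \cite{Hig}: in characteristic $0$, algebras satisfying $x^n=0$ are nilpotent. Their maximal nilpotency index $d(n)$ is also the maximal degree of a minimal generator of the invariants of tuples of $n\times n$ matrices. Kuzmin \cite{Kuz} and Razmyslov proved, respectively, the lower and upper bounds in
\[
n(n+1)/2\le d(n)\le n^2 .
\]
Kuzmin's example has two generators, and he conjectured that it is optimal. This is known for $n\le4$ \cite{VL}, and for $n=5$ with two generators \cite{SZ}. For general $n$ the best published upper bound we know of, even for two generators, is Goel's $n^2-2$ \cite{Goe}. See \cite{Lop,Dom} for further history and for positive characteristic.

\smallskip

Our main result, Theorem \ref{main}, says that Razmyslov's bound remains true when all occurrences of one letter are \emph{counted twice}. Kuzmin's example attains this stronger bound for every $n$, so the two classical estimates meet in one sharp inequality. For two generators it lowers $n^2$ to $2n^2/3$. It also proves Kuzmin's conjecture for words in which all but at most $n$ letters coincide. We do not prove the full conjecture, even for two generators, and our bound $gn^2/(g+1)$ for $g$ generators approaches Razmyslov's as $g$ grows.

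Section \ref{sec:pre} collects preliminaries, and Section \ref{sec:main} contains the theorem and its consequences. The proof applies Newton's identities to a matrix of size $n^2$ and recognizes the outcome as a sum of squares. In Section \ref{sec:mp} we consider the dual problem and construct a second family of indecomposable invariants, which reaches Kuzmin's degree when $n$ is even.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Throughout, $\F$ is a field of characteristic $0$ and $n\ge2$. We write $\F\X$ for the free algebra on a finite set of variables, which is enlarged when needed. A word $w$ has length $|w|$ and contains the variable $x$ exactly $\deg_xw$ times. Put $\N=\{0,1,\dots\}$ and $|a|=\sum_i a_i$ for $a\in\N^q$.

For $f\in\F\X$ let $\tr(f)$ be the trace of $f$ evaluated at generic $n\times n$ matrices. In particular $\tr(1)=n$. The traces of words generate the ring $R$ of invariants of matrix tuples under simultaneous conjugation \cite[Theorem 1.3]{Pro}. This ring is multigraded by the degrees in the variables. Let $R_+$ be its ideal of invariants without constant term. An invariant is \emph{decomposable} if it lies in $R_+^2$. For a nonempty word $w$, this means that $\tr(w)$ is a polynomial in traces of shorter words. Substituting variables for variables preserves decomposability.

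\subsection{Trace identities and nil algebras}
Let $\cN_n$ be the ideal of $\F\X$ generated by the $n$th powers of all polynomials without constant term. Its elements vanish on every nonunital $\F$-algebra satisfying $x^n=0$. We use the following standard consequence of the second fundamental theorem of Razmyslov and Procesi \cite{Raz}, \cite[Section 4]{Pro}; see also \cite{For,Dom}.

\begin{proposition}\label{RP}
Let $f\in\F\X$ have no constant term, and let $z$ be a variable not occurring in $f$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\tr(fz)$ is decomposable;
\item $f=\sum_i t_iu_i$ holds on $n\times n$ matrices for some $t_i\in R_+$ and some, possibly empty, words $u_i$;
\item $f\in\cN_n$.
\end{enumerate}
\end{proposition}

Here (i) and (ii) are equivalent by nondegeneracy of the trace form. The equivalence with (iii) holds because all trace identities follow from the Cayley--Hamilton identity, which becomes $x^n=0$ when traces are set to zero.

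\subsection{Characters of rectangles}\label{MN}
Let $1\le r\le s$, and let $\chi$ be the irreducible character of $S_{rs}$ whose Young diagram has $r$ rows of length $s$. Section \ref{sec:mp} needs two consequences of the Murnaghan--Nakayama rule \cite[Section 7.17]{Sta}.

First, $\chi$ vanishes on permutations with fewer than $r$ cycles, because a border strip contains at most one of the $r$ diagonal boxes. Second, $\chi$ takes the value $\pm1$ on the cycle type $(h_1,\dots,h_r)$, where
\begin{equation}\label{hooks}
h_i=r+s+1-2i .
\end{equation}
Indeed, the only border strip of length $h_1$ is the whole rim, and removing it leaves an $(r-1)\times(s-1)$ rectangle.

\section{Main Result}\label{sec:main}

The following theorem is proved in Subsection \ref{subsec:pf}.

\begin{theorem}\label{main}
Let $w$ be a word and $x$ a variable.
\begin{enumerate}[\rm(a)]
\item If $|w|+\deg_xw>n^2$, then $\tr(w)$ is decomposable.
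\item If $|w|+\deg_xw\ge n^2$, then $w\in\cN_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Taking for $x$ a variable that does not occur in $w$ recovers Razmyslov's theorem.
\end{remark}

\begin{example}\label{kuz}
Both parts are sharp for every $n$. Kuzmin \cite{Kuz} showed that
\[
w=yx\,yx^2\cdots yx^{n-1}\notin\cN_n ;
\]
see also \cite{Dom}. Here $|w|=n(n+1)/2-1$ and $\deg_xw=n(n-1)/2$, so $|w|+\deg_xw=n^2-1$. By Proposition \ref{RP}, $\tr(wz)$ is indecomposable, and $|wz|+\deg_x(wz)=n^2$.
\end{example}

\subsection{Proof of Theorem \ref{main}}\label{subsec:pf}

We begin with the positivity statement on which the proof rests.

\begin{lemma}\label{pascal}
Let $\ell$ be a rational-valued function on $\{a\in\N^q:|a|=m\}$. Then
\[
\sum_{a,b}\ell(a)\,\ell(b)\prod_{i=1}^q\binom{a_i+b_i}{a_i}\ \ge\ \sum_a\ell(a)^2 .
\]
\end{lemma}

\begin{proof}
Vandermonde's identity gives $\binom{a_i+b_i}{a_i}=\sum_{c_i\ge0}\binom{a_i}{c_i}\binom{b_i}{c_i}$. Hence the left-hand side equals
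\[
\sum_{c\in\N^q}\Big(\sum_a\ell(a)\prod_{i=1}^q\binom{a_i}{c_i}\Big)^2 .
\]
If $|c|=m$, only $a=c$ contributes to the inner sum, which is then $\ell(c)$. Discard the other squares.
\end{proof}

Now take $\F=\Q$, fix $q\ge1$ and $m\ge0$, and let $R$ be the ring of invariants in the variables $x,y_1,\dots,y_q$. Call a linear functional $L:R\to\Q$ \emph{primitive of type $(m,q)$} if it vanishes on $R_+^2$ and on every multihomogeneous component except the one of degree $m$ in $x$ and degree $1$ in each $y_i$. Such an $L$ vanishes on constants.

Let $A,B_1,\dots,B_q$ be generic $n\times n$ matrices, and let $A',B_1',\dots,B_q'$ be a second, independent set. Consider the $n^2\times n^2$ matrix
\[
\Phi=A\otimes I+I\otimes A'+\sum_{i=1}^qB_i\otimes B_i' .
\]
To expand its powers, let $u$ be a word in the letters $\alpha,\beta,y_1,\dots,y_q$. Define its \emph{left part} $u'$ by substituting $\alpha\mapsto x$, $\beta\mapsto1$, and its \emph{right part} $u''$ by substituting $\alpha\mapsto1$, $\beta\mapsto x$. The trace of a Kronecker product is the product of the traces, so
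\begin{equation}\label{pj}
p_j:=\tr(\Phi^j)=\sum_{|u|=j}\tr(u')\otimes\tr(u'')\ \in\ R\otimes R .
\end{equation}

\begin{lemma}\label{vanish}
If $L$ is primitive of type $(m,q)$ and $K>n^2$, then $(L\otimes L)(p_K)=0$.
\end{lemma}

\begin{proof}
By Newton's identities, $p_K$ is a polynomial in $p_1,\dots,p_{n^2}$ with rational coefficients. It is homogeneous of weight $K$ when $p_j$ has weight $j$, so each of its monomials has at least two factors. By \eqref{pj}, it therefore suffices to show that
\begin{equation}\label{term}
L\big(\tr(u_1')\cdots\tr(u_k')\big)\cdot L\big(\tr(u_1'')\cdots\tr(u_k'')\big)=0
\end{equation}
for all $k\ge2$ and all nonempty words $u_1,\dots,u_k$.

If no $u_i$ contains $y_1$, both factors vanish by the choice of multidegree. Otherwise we may assume that $u_1$ contains $y_1$. Then both $u_1'$ and $u_1''$ are nonempty. Since $u_2$ is nonempty, so is at least one of $u_2'$ and $u_2''$. Thus $L$ is applied to an element of $R_+^2$ in at least one of the two factors of \eqref{term}.
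\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By extension of scalars we may take $\F=\Q$. Put $m=\deg_xw$ and $q=|w|-m$, so that
\[
K:=2m+q>n^2 .
\]
If $q=0$, then $2m>n^2\ge2n$, and $\tr(x^m)$ is decomposable by Newton's identities. So let $q\ge1$. After a cyclic rotation, $w$ is obtained by a substitution of variables from a word
\[
y_1x^{a_1}y_2x^{a_2}\cdots y_qx^{a_q},\qquad |a|=m,
\]
in which $x,y_1,\dots,y_q$ are distinct. It is enough to prove that the traces of these words are decomposable. Since $R_+^2$ is a multigraded subspace, this amounts to showing that every primitive functional $L$ of type $(m,q)$ vanishes on them.

For $\sigma\in S_q$ with $\sigma(1)=1$ and $a\in\N^q$ with $|a|=m$, put
\[
\ell_\sigma(a)=L\big(\tr(y_{\sigma(1)}x^{a_1}\cdots y_{\sigma(q)}x^{a_q})\big).
\]
We compute $(L\otimes L)(p_K)$ from \eqref{pj}. A word $u$ can contribute only if it contains each $y_i$ once and each of $\alpha,\beta$ exactly $m$ times. The $K$ cyclic rotations of such a word are distinct, they contribute equally, and exactly one of them begins with $y_1$. That rotation has the form
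\[
u=y_{\sigma(1)}v_1\,y_{\sigma(2)}v_2\cdots y_{\sigma(q)}v_q ,\qquad\sigma(1)=1,
\]
where each $v_i$ is a word in $\alpha$ and $\beta$. If $v_i$ contains $a_i$ letters $\alpha$ and $b_i$ letters $\beta$, then $u$ contributes $\ell_\sigma(a)\ell_\sigma(b)$. For given $a_i$ and $b_i$ there are $\binom{a_i+b_i}{a_i}$ choices of $v_i$. Lemmas \ref{vanish} and \ref{pascal} now give
\[
0=(L\otimes L)(p_K)
=K\sum_\sigma\sum_{a,b}\ell_\sigma(a)\ell_\sigma(b)\prod_{i=1}^q\binom{a_i+b_i}{a_i}
\ \ge\ K\sum_\sigma\sum_a\ell_\sigma(a)^2 .
\]
Hence all $\ell_\sigma(a)$ vanish, as required.

(b) Apply (a) to $wz$, where $z$ is a new variable, and use Proposition \ref{RP}.
\end{proof}

\begin{remark}
Without the terms $A\otimes I$ and $I\otimes A'$, this argument is a version of Razmyslov's. By the dual Cauchy identity, the degree bound $n^2$ for the characteristic polynomial of $\sum_i B_i\otimes B_i'$ reflects his observation that a Young diagram with at most $n$ rows and at most $n$ columns has at most $n^2$ boxes. The new step is to pair $x$ with the identity matrix. Each occurrence of $x$ then uses two factors of $\Phi$, and Lemma \ref{pascal} shows that no information is lost.
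\end{remark}

\subsection{Bounds on the degree of generators}

\begin{corollary}\label{gens}
The invariants of $g$ matrices of size $n$ are generated by the traces of words $w$ satisfying $|w|+\deg_xw\le n^2$ for every variable $x$. In particular, they are generated in degree at most
\[
\frac{g}{g+1}\,n^2 .
\]
Every $g$-generated $\F$-algebra satisfying $x^n=0$ is nilpotent of index at most $\lceil gn^2/(g+1)\rceil$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{main}(a) by induction on the length. Every word $w$ in $g$ variables contains some variable at least $|w|/g$ times. This gives the second claim and, with Theorem \ref{main}(b), the third.
\end{proof}

For pairs of matrices of sizes $n=2,3,4$, the bound $\lfloor2n^2/3\rfloor$ equals $2,6,10$. These are the exact values; see \cite{Ter,DS}.

The theorem also gives a tracial Nullstellensatz in fixed dimension whose certificate involves no powers.

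\begin{corollary}\label{null}
Let $J$ be an ideal of a commutative $\F$-algebra $C$, and let $A\in M_n(C)^g$. Suppose that $\tr(w(A))\in J$ for all nonempty words $w$ of length at most $gn^2/(g+1)$. Then $\tr(f(A))\in J$ for all $f\in\F\X$ without constant term, and $w(A)\in M_n(J)$ for all words $w$ of length at least $gn^2/(g+1)$.
\end{corollary}

\begin{proof}
By Corollary \ref{gens}, evaluation at $A$ maps $R_+$ into $J$. For the last claim use Theorem \ref{main}(b) and Proposition \ref{RP}(ii).
\end{proof}

Next we record what the theorem says about Kuzmin's conjecture.

\begin{corollary}\label{few}
If all but $q$ letters of $w$ are equal to $x$ and $|w|\ge(n^2+q)/2$, then $w\in\cN_n$. In particular, every word of length $n(n+1)/2$ with at most $n$ letters different from $x$ lies in $\cN_n$.
\end{corollary}

\begin{proof}
We have $|w|+\deg_xw=2|w|-q$.
\end{proof}

The word in Example \ref{kuz} has $q=n-1$, so the length $n(n+1)/2$ cannot be lowered here.

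Finally, $\GL_g$ acts on the space $R_+/R_+^2$ of minimal generators by linear changes of the $g$ variables. The next restriction holds for every $g$.

\begin{corollary}\label{types}
If the irreducible $\GL_g$-module of highest weight $\nu$ occurs in $R_+/R_+^2$, then $|\nu|+\nu_1\le n^2$.
\end{corollary}

\begin{proof}
The weight space of weight $\nu$ is spanned by traces of words of length $|\nu|$ and degree $\nu_1$ in the first variable.
\end{proof}

\subsection{Passing to orthogonal and unitary similarity}

\begin{corollary}
The polynomial invariants of one real $n\times n$ matrix $A$ under orthogonal similarity are generated by traces of words in $A,A^T$ of length at most $2n^2/3$. Likewise, the polynomials in the entries of a complex matrix $A$ and their conjugates that are invariant under unitary similarity are generated by traces of words in $A,A^*$ of length at most $2n^2/3$.
\end{corollary}

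\begin{proof}
Traces of words of unrestricted length generate these rings \cite{Pro}. Apply Corollary \ref{gens} with $g=2$, and substitute $(A,A^T)$ or $(A,A^*)$ for the generic pair.
\end{proof}

\section{An infinitesimal moment problem}\label{sec:mp}

To prove a trace indecomposable one needs a linear functional that detects it and kills all products of traces. Such a functional is a tangent vector at the origin to the variety of tracial moment sequences of $n\times n$ matrices. In Kuzmin's example almost all letters coincide, and Theorem \ref{main} explains why that example cannot be lengthened. We now construct functionals that are alternating in almost all letters.

The use of matrices with anticommuting entries goes back to Rosset \cite{Ros}. Rectangular characters play a related role in Formanek's work on Regev's conjecture \cite{For2}.

Write $n=r+s$ with $1\le r\le s$. Put $d=rs$, and let $h_1,\dots,h_r$ be as in \eqref{hooks}, so that $\sum_i h_i=d$. Cut the word $x_1x_2\cdots x_{2d}$ into consecutive pieces $w_1,\dots,w_r$ of lengths $2h_1,\dots,2h_r$. Let $f_{r,s}$ be the alternating sum of
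\[
w_1y_1\,w_2y_2\cdots w_ry_r
\]
over all permutations of $x_1,\dots,x_{2d}$.

\begin{theorem}\label{alt}
The invariant $\tr(f_{r,s})$ is indecomposable. For even $n$ and $r=s$, it has degree $n(n+1)/2$ and alternates in $n^2/2$ variables.
\end{theorem}

For $r=1$ this is the classical indecomposability of the trace of the standard polynomial of degree $2n-1$.

We work over $\Q$; the statement for $\F$ follows by extension of scalars. Let $U=\Q^r$ and $U'=\Q^s$, and let $E_1,\dots,E_d$ be the matrix units of $\Hom(U',U)$. Let $\xi_1,\dots,\xi_{2d}$ be the generators of an exterior algebra, and put
\[
P=\sum_{i=1}^d\xi_iE_i,\qquad Q=\sum_{i=1}^d\xi_{d+i}E_i^T,\qquad Z=PQ .
\]
The entries of the $r\times r$ matrix $Z$ commute with each other. We write $\int$ for the coefficient of $\xi_1\cdots\xi_{2d}$, applied entrywise to matrices. Symmetric groups act on tensor powers by permuting the factors.

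\begin{lemma}\label{char}
There is a constant $\kappa\ne0$ such that $\int\prod_i\tr(Z^{\mu_i})=\kappa\,\chi(\mu)$ for every partition $\mu$ of $d$, where $\chi$ is the character from Subsection \ref{MN}.
\end{lemma}

\begin{proof}
Consider the nonzero map
\[
\Omega=\sum_{\pi\in S_d}\sgn(\pi)\,E_{\pi(1)}\otimes\cdots\otimes E_{\pi(d)}:\ (U')^{\otimes d}\to U^{\otimes d}.
\]
Moving the entries of $P$ to the left of those of $Q$ gives $\int Z^{\otimes d}=\pm\Omega\Omega^T$.

For $\theta\in\GL(U)$, left multiplication by $\theta$ on $\Hom(U',U)$ has determinant $\det(\theta)^s$. Hence $\theta^{\otimes d}\Omega=\det(\theta)^s\Omega$, and the image of $\Omega$ lies in the $\det^s$-isotypic component $W$ of $U^{\otimes d}$. By Schur--Weyl duality, $W$ is an absolutely irreducible $S_d$-module with character $\chi$.

Since $\sigma\Omega=\sgn(\sigma)\Omega\sigma$ for $\sigma\in S_d$, the matrix $\Omega\Omega^T$ commutes with $S_d$. It is nonzero and symmetric, and its image lies in $W$. So it is a nonzero multiple of the orthogonal projection onto $W$. It remains to note that $\prod_i\tr(Z^{\mu_i})=\tr(\sigma Z^{\otimes d})$ when $\sigma$ has cycle type $\mu$.
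\end{proof}

As $\dim U=r$, the group algebra $\Q[S_r]$ embeds into $\End(U^{\otimes r})$. It is semisimple, so the trace form is nondegenerate on it. Let $C\in\Q[S_r]$ be the unique element with $\tr(C)=1$ and $\tr(\sigma C)=0$ for all $\sigma\in S_r\setminus\{1\}$.

\begin{lemma}\label{rigid}
For $a\in\N^r$ with $|a|=d$ we have
\[
\int Z^{a_1}\otimes\cdots\otimes Z^{a_r}=c(a)\,C,\qquad\text{where}\quad c(a)=\int\prod_{i=1}^r\tr(Z^{a_i}).
\]
Moreover, $c(h_1,\dots,h_r)\ne0$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $C_a$. For $\theta\in\GL(U)$, the substitution $P\mapsto\theta P$, $Q\mapsto Q\theta^{-1}$ is a linear change of the $\xi_i$ with determinant $1$. It therefore preserves $\int$, and it conjugates $Z$ by $\theta$. So $C_a$ commutes with $\GL(U)$, and thus $C_a\in\Q[S_r]$.

For $\sigma\in S_r$, the number $\tr(\sigma C_a)$ is the integral of a product of traces of powers of $Z$, with one factor for each cycle of $\sigma$. Factors with exponent $0$ are scalars. If $\sigma\ne1$, there are fewer than $r$ factors, so $\tr(\sigma C_a)=0$ by Lemma \ref{char} and Subsection \ref{MN}. Since $\tr(C_a)=c(a)$, we get $C_a=c(a)C$. By the same two references, $c(h_1,\dots,h_r)=\pm\kappa$.
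\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Identify $\Q^n$ with $U\oplus U'$, and write
\[
\Xi=\begin{pmatrix}0&P\\Q&0\end{pmatrix}=\sum_{i=1}^{2d}\xi_iG_i,\qquad G_i\in M_n(\Q).
\]
We regard $\End(U)$ as the upper left corner of $M_n(\Q)$. Let $\gamma\in S_r$ be the $r$-cycle for which $\tr(\gamma\,(Y_1\otimes\cdots\otimes Y_r))=\tr(Y_1\cdots Y_r)$ for all $Y_i\in\End(U)$.

Let $H$ be an invariant that is multilinear in $x_1,\dots,x_{2d},y_1,\dots,y_r$. The expression
\begin{equation}\label{eval}
\sum_{\pi\in S_{2d}}\sgn(\pi)\,H(G_{\pi(1)},\dots,G_{\pi(2d)},Y_1,\dots,Y_r)
\end{equation}
is multilinear in $Y_1,\dots,Y_r\in\End(U)$. It thus defines a linear functional on $\End(U)^{\otimes r}=\End(U^{\otimes r})$. Let $L(H)$ be the value of this functional at $\gamma^{-1}$.

Suppose that $H$ is a product of traces of nonempty words. Rotate each word that involves some $y_i$ so that it ends in one of the $y_i$. Up to sign, \eqref{eval} is obtained by substituting $\Xi$ for every $x_j$ and $Y_i$ for $y_i$, and then applying $\int$. We distinguish three cases.

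\emph{Some word contains no $y_i$.} Then $L(H)=0$, because $\tr(\Xi^j)=0$ for all $j\ge1$. Indeed, for odd $j$ the diagonal blocks of $\Xi^j$ vanish. For even $j$ the entries of $\Xi$ and $\Xi^{j-1}$ anticommute, so $\tr(\Xi\,\Xi^{j-1})=-\tr(\Xi^{j-1}\Xi)$.

\emph{Some $y_i$ is preceded by a maximal run of $x$'s of odd length.} Then $L(H)=0$, because the upper left block of an odd power of $\Xi$ is zero.

\emph{Every word contains some $y_i$, and the run preceding $y_i$ has length $2a_i$ for all $i$.} The upper left block of $\Xi^{2a_i}$ is $Z^{a_i}$. So the substitution turns $H$ into
\[
\tr\big(\tau\,(Z^{a_1}Y_1\otimes\cdots\otimes Z^{a_r}Y_r)\big),
\]
where $\tau\in S_r$ has one cycle for each trace in $H$. By Lemma \ref{rigid},
\[
L(H)=\pm c(a)\tr(\tau C\gamma^{-1})=
\begin{cases}\pm c(a)&\text{if }\tau=\gamma,\\0&\text{otherwise.}\end{cases}
\]

Since $\gamma$ has only one cycle, $L$ vanishes on every product of two or more traces. These products span the multilinear part of $R_+^2$. On the other hand, $L$ is alternating in the $x_j$, so
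\[
L(\tr(f_{r,s}))=\pm(2d)!\,c(h_1,\dots,h_r)\ne0 .
\]
Hence $\tr(f_{r,s})$ is indecomposable. For $r=s=n/2$ we have $2d=n^2/2$ and $2d+r=n(n+1)/2$.
\end{proof}

\begin{corollary}
For every $n\ge2$, the ideal $\cN_n$ omits a multilinear polynomial that alternates in $\lfloor n^2/2\rfloor$ variables. For even $n$ this polynomial can be chosen of degree $n(n+1)/2-1$.
\end{corollary}

\begin{proof}
Take $r=\lfloor n/2\rfloor$, write $f_{r,s}=fy_r$, and apply Proposition \ref{RP}.
\end{proof}

\begin{remark}
For even $n$, Theorem \ref{alt} yields a minimal generator of degree $n(n+1)/2$ whose highest weight $\nu$ has at least $n^2/2$ rows. Thus Corollary \ref{types} becomes false if $\nu_1$ is replaced by the number of rows of $\nu$. Moreover $\nu_1\le n/2+1$, so for large $n$ this generator is far from equality in Corollary \ref{types}. If Kuzmin's conjecture is true, its proof will have to be sharp on this family as well as on Example \ref{kuz}.
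\end{remark}

\end{document}
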